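\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Gradient estimates for porous medium and fast diffusion equations
by the weak maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We give a short deterministic proof of the local gradient estimate of Hu, Qian
and Zhang for porous medium and fast diffusion equations, keeping their
constants. It rests on two pointwise identities and the weak maximum principle.
It also repairs their cut-off function, and corrects their statement when the
auxiliary exponent is negative.
\end{abstract}

\section{Introduction}

This note concerns positive solutions of
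\begin{equation}
\frac{\partial u}{\partial t}=\Delta u^{m},\qquad u(0,\cdot)=u_{0},\label{pde}
\end{equation}
in $n$ space dimensions, with $m>0$. The diffusivity $mu^{m-1}$ vanishes with
$u$ for the porous medium equation (PME, $m>1$), and blows up for the fast
diffusion equation (FDE, $m<1$). The general theory can be found in \cite{V}.

Two kinds of gradient estimate are classical. The first involves the time
derivative, and its model is the Aronson--B\'enilan inequality \cite{AB}
\[
\Delta\Big(\frac{m}{m-1}u^{m-1}\Big)\geq-\frac{n}{(n(m-1)+2)\,t},
\qquad m>1-\frac{2}{n}.
\]
The second is purely spatial. Its model is Hamilton's bound \cite{Ha}
\[
\frac{|\nabla u|^{2}}{u^{2}}\leq\frac{1}{t}\log\frac{\|u_{0}\|_{\infty}}{u}
\]
for the heat equation, which has a local counterpart due to Souplet and Zhang
\cite{SZ}.

For PME and FDE, local bounds of the second kind were obtained from the maximum
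principle by Xu \cite{Xu}, Zhu \cite{Z1,Z2}, and Huang and Ma \cite{HM}, among
others. On the whole space, David and Santambrogio \cite{DS} used Bernstein's
method to prove decay of a one-parameter family of weighted gradients when
$(n-1)(m-1)^{2}<1$. They trace this condition, and the estimate for one of the
weights, to lecture notes of B\'enilan. Recently Sun and Yang \cite{SY} bounded
the gradient of a sufficiently high power of $u$ for every $m$, using De Giorgi
iteration. These results do not state the explicit local bound of Hu, Qian and
Zhang \cite{HQZ}, which was proved with martingales and is our subject.

Let $B=B(x_{0},R+\epsilon)$ be a closed ball and let
$\cA=B\setminus B(x_{0},R)$. Throughout, $u$ is positive and continuous on
$[0,t_{1})\times B$, and is a smooth solution of (\ref{pde}) in the interior.
As in \cite{HQZ}, put
\[
L=\frac{8}{\epsilon^{2}}\Big(\frac{n\epsilon}{2R+\epsilon}
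+\frac{8(R+\epsilon)^{2}}{(2R+\epsilon)^{2}}\Big),\qquad
h_{\pm}=m\pm\sqrt{1-(n-1)(m-1)^{2}},
\]
\[
l=\frac{(h-h_{-})(h_{+}-h)}{3|m-\frac{h}{2}|+3},\qquad
M_{1}=\sup_{[0,T]\times\cA}u^{2m+h-2},\qquad
M_{2}=\sup_{[0,T]\times\cA}u^{m+h-1}.
\]

\begin{thm}\label{main}
Suppose that $(n-1)(m-1)^{2}<1$, $h\in(h_{-},h_{+})$ and $h\neq0$. Let
$\gamma=|\frac{2m+h}{2h}|$, and let $\rho>0$ satisfy $\rho\gamma<m$. Set
$A=\|u_{0}^{h}\|_{L^{\infty}(B)}$ if $h>0$, and $A=0$ if $h<0$. Then at every
$(T,x)\in(0,t_{1})\times B(x_{0},R)$,
\begin{align}
u^{m+h-3}|\nabla u|^{2}\leq{} & \frac{A-u^{h}}{hm(m-\rho\gamma)T}
+\frac{\big(\rho+|\frac{2m+h}{2}|\big)LM_{2}}{|h|\rho(m-\rho\gamma)}\nonumber\\
 & +\big(|2m-h|\,l^{-3}+6l^{-1}\big)mM_{1}L^{2}\frac{T}{8}.\label{est}
\end{align}
\end{thm}

For $h>0$ this is exactly \cite[Theorem 1]{HQZ}. (All references to that paper
are to its arXiv version.) For $h<0$ the statement printed there also has
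$A=\|u_{0}^{h}\|_{L^{\infty}(B)}$, and in that form it is false. Indeed, take
the stationary solution $u(t,y)=(C+y_{1})^{1/m}$ with $C$ large. The first term
on the right would tend to $-\infty$ as $T\to0$, while the other terms stay
bounded. What \cite[Proposition 10]{HQZ} gives for $h<0$ is the value $A=0$
used above.

The same proof yields a variant that retains the initial datum for either sign
of $h$. It also covers $h=0$, where the left side is $|\nabla v|^{2}/((m-1)v)$
for the pressure $v=u^{m-1}/(m-1)$; compare
\cite[Corollary 2 and Theorem 12]{HQZ}.

\begin{cor}\label{press}
Suppose that $(n-1)(m-1)^{2}<1$, $h\in(h_{-},h_{+})$ and $0<\rho<m$. Put
\[
\tilde{f}=\int_{\max_{B}u_{0}}^{u}r^{h-1}dr,\qquad
M_{3}=\sup_{[0,T]\times\cA}u^{m-1}\Big(|\tilde{f}|
+\frac{(2u^{h}+(2m-h)\tilde{f})^{2}}{4\rho u^{h}}\Big).
\]
Then at every $(T,x)\in(0,t_{1})\times B(x_{0},R)$,
\[
u^{m+h-3}|\nabla u|^{2}\leq\frac{-\tilde{f}}{m(m-\rho)T}+\frac{LM_{3}}{m-\rho}
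+\big(|2m-h|\,l^{-3}+6l^{-1}\big)mM_{1}L^{2}\frac{T}{8}.
\]
\end{cor}

\begin{cor}\label{glob}
Suppose that $(n-1)(m-1)^{2}<1$ and $h\in[h_{-},h_{+}]$. If $u$ is a solution
on $[0,t_{1})\times\mathbb{R}^{n}$ lying between two positive constants, then
for $0<T<t_{1}$,
\[
u^{m+h-3}|\nabla u|^{2}(T,x)\leq
\frac{1}{m^{2}T}\int_{u(T,x)}^{\|u_{0}\|_{\infty}}r^{h-1}dr.
\]
\end{cor}

The proof in \cite{HQZ} extends $u$ to the whole space, solves a stochastic
differential equation and changes the measure. It then expands a localized
gradient into ten It\^o terms and estimates the Hessian entry by entry. None of
these steps is needed here. We write the weighted gradient as a plain
$|\nabla w|^{2}$, and find that all second derivatives in its evolution collect
into one square (Lemma \ref{ident}). The localization is done afterwards, by
the product rule.

Several ingredients are borrowed. The quantities $f$ and $H$ below, the plan of
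proving one inequality for each, and the use of a fourth power as cut-off come
from \cite{HQZ}. Our operator $\cL$ is the parabolic operator attached to their
diffusion after the change of measure. Adding a function of $u$ to $t$ times a
squared gradient is Bernstein's device, and changing the unknown first is a
standard part of that method. The closest analytic work is \cite{DS}, where the
same weights appear in global estimates. Localization by cut-off functions
follows Li and Yau \cite{LY}.

Section 2 recalls Bernstein's argument for the heat equation. Section 3
contains the proofs, and uses no outside result.

\section{The model case of the heat equation}

Let $u$ be a smooth, spatially periodic solution of $u_{t}=\Delta u$. Then
\[
(\partial_{t}-\Delta)\frac{u^{2}}{2}=-|\nabla u|^{2},\qquad
(\partial_{t}-\Delta)|\nabla u|^{2}=-2|\nabla^{2}u|^{2}.
\]
So $\frac{1}{2}u^{2}+t|\nabla u|^{2}$ is a subsolution, and the maximum
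principle gives
\[
|\nabla u|^{2}(T,x)\leq\frac{\|u_{0}\|_{\infty}^{2}-u^{2}(T,x)}{2T}.
\]
This is the case $m=1$, $h=2$. We shall see that both identities have exact
analogues for all $m$ and $h$, once a drift is added to the operator.

\section{Gradient estimates for PME and FDE}

\subsection{The local estimate}

We may assume that $u$ is smooth on $[0,T]\times B$. Otherwise we apply the
result on $[\delta,T]\times B(x_{0},R+\epsilon-\delta)$ and let $\delta\to0$.

\subsubsection{From the equation to a linear operator}

Write
\[
a=mu^{m-1},\qquad\xi=\frac{\nabla u}{u},\qquad f=\frac{u^{h}}{h},\qquad
H=u^{m+h-1}|\xi|^{2}.
\]
Thus $H$ is the left side of (\ref{est}). We also use the constants
\[
\beta=|2m-h|,\qquad D=(h-h_{-})(h_{+}-h)=1-(n-1)(m-1)^{2}-(m-h)^{2}.
\]
Note that $0<D\leq1$ and $D=\frac{3}{2}(\beta+2)l$, so $l\leq\frac{1}{3}$.
Define
\[
\cL=\partial_{t}-a\Delta-(2m-h)\,a\,\xi\cdot\nabla.
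\]
If $\eta$ does not depend on time, then
\begin{equation}
\cL(\eta F)=\eta\cL F-2a\nabla\eta\cdot\nabla F
-aF\big(\Delta\eta+(2m-h)\xi\cdot\nabla\eta\big).\label{prod}
\end{equation}

\subsubsection{Two identities}

\begin{lem}\label{ident}
There is a matrix field $S$ with $|\nabla H|\leq2|S|\sqrt{H}$ such that
\[
\cL f=-m^{2}H,\qquad\cL H=-2a|S|^{2}-\frac{D}{2}a|\xi|^{2}H.
\]
\end{lem}

\begin{proof}
Let $w=u^{p}/p$, or $w=\log u$ if $p=0$, so that $\nabla w=u^{p}\xi$. Since
$u_{t}=\operatorname{div}(mu^{m-p}\nabla w)$,
\begin{equation}
w_{t}=a\big(\Delta w+(m-p)\,\xi\cdot\nabla w\big).\label{w}
\end{equation}
The choice $p=h$ gives $\cL f=-ma\,\xi\cdot\nabla f=-m^{2}H$.

Now choose $p=(m+h-1)/2$. Then $H=|\nabla w|^{2}$ and
$\xi\cdot\nabla w=u^{-p}H$. Apply $2\nabla w\cdot\nabla$ to (\ref{w}), and use
$\Delta H=2\nabla w\cdot\nabla\Delta w+2|\nabla^{2}w|^{2}$:
\begin{align*}
a^{-1}H_{t}={} & \Delta H-2|\nabla^{2}w|^{2}+2(m-1)(\xi\cdot\nabla w)\Delta w\\
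 & +2(m-p)\,\xi\cdot\nabla H+2(m-p)(m-1-p)|\xi|^{2}H.
\end{align*}
Here $2(m-p)=m-h+1$ and $\xi\cdot\nabla H=2\nabla^{2}w(\xi,\nabla w)$.
Therefore
\[
a^{-1}\cL H=-2|\nabla^{2}w|^{2}+2(m-1)\langle\nabla^{2}w,Q\rangle
+\frac{(m-h)^{2}-1}{2}|\xi|^{2}H,
\]
where $Q=(\xi\cdot\nabla w)I-\xi\otimes\nabla w$. This matrix is
$\xi\cdot\nabla w$ times the orthogonal projection onto $(\nabla w)^{\perp}$,
so $|Q|^{2}=(n-1)|\xi|^{2}H$ and $Q\nabla w=0$. Completing the square with
$S=\nabla^{2}w-\frac{m-1}{2}Q$ gives the second identity. Finally,
$\nabla H=2\nabla^{2}w\,\nabla w=2S\nabla w$.
\end{proof}

In particular $f+m^{2}tH$ is a subsolution of $\cL$. It only remains to
localize this fact.

\subsubsection{The bound for the solution $u$}

For $y\in B$ and real $k\geq1$, let
\[
d(y)=\min\Big\{1,\frac{(R+\epsilon)^{2}-|y-x_{0}|^{2}}{\epsilon(2R+\epsilon)}\Big\},
\qquad\psi_{k}=d+\frac{d(1-d^{k})}{k}.
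\]
The definition of $L$ says that
\begin{equation}
16|\nabla d|^{2}+4|\Delta d|\leq L\quad\text{on }\cA.\label{L}
\end{equation}
The cut-off proposed in \cite{HQZ} is $d^{4}$. It has a corner on
$\partial B(x_{0},R)$, so it is not $C^{2}$ as the argument there requires. The
functions $\psi_{k}$ round off this corner, because
$\nabla\psi_{k}=(1+\frac{1}{k})(1-d^{k})\nabla d$. They are $C^{1}$, equal to
$1$ on $B(x_{0},R)$ and zero on $\partial B$. Bernoulli's inequality
$1-d^{k}\leq k(1-d)$ shows that $0\leq\psi_{k}\leq\psi_{1}\leq1$. We take
\[
\phi=\psi_{1}^{2}=(2d-d^{2})^{2},\qquad
\psi=\psi_{k}\ \text{ with }k=4(\beta+2).
\]
Then $\psi^{4}\leq\phi$. On $\cA$, by (\ref{L}),
\begin{equation}
|\nabla\phi|^{2}\leq16\phi|\nabla d|^{2}\leq L\phi,\qquad
|\Delta\phi|\leq8|\nabla d|^{2}+4|\Delta d|\leq L.\label{phi}
\end{equation}
On the sphere $\partial B(x_{0},R)$, second derivatives are taken from the
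inside, where $\phi=\psi=1$.

\begin{lem}\label{loc}
In the interior of $B$, for $0<t\leq T$,
\[
\cL(\phi f)\leq-c\,\phi H+K_{1},\qquad\cL(\psi^{4}H)\leq K_{2},
\]
where
\[
c=m(m-\rho\gamma),\quad
K_{1}=m\Big(\frac{1}{|h|}+\frac{\gamma}{\rho}\Big)LM_{2},\quad
K_{2}=\frac{\beta l^{-3}+6l^{-1}}{4}\,mM_{1}L^{2}.
\]
\end{lem}

\begin{proof}
On $B(x_{0},R)$ both claims are immediate from Lemma \ref{ident}, so we work in
$\cA$. By (\ref{prod}),
\[
\cL(\phi f)=-m^{2}\phi H
-\frac{m}{h}u^{m+h-1}\big(\Delta\phi+(2m+h)\xi\cdot\nabla\phi\big).
\]
By (\ref{phi}) we have $|\Delta\phi|\leq L$ and
$2|\xi||\nabla\phi|\leq\rho\phi|\xi|^{2}+L/\rho$. This gives the first claim.

For the second, use (\ref{prod}) with $\eta=\psi^{4}$. The square in Lemma
\ref{ident} absorbs the cross term, since
$2|\nabla\eta||\nabla H|\leq2\eta|S|^{2}+2H|\nabla\eta|^{2}/\eta$. With
$z=\psi|\xi|/\sqrt{L}$, what is left is
\begin{equation}
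\cL(\psi^{4}H)\leq mu^{2m+h-2}L^{2}\Big(Ez^{2}-\frac{D}{2}z^{4}\Big),\label{quart}
\end{equation}
where
\[
LE=20|\nabla\psi|^{2}-4\psi\Delta\psi+4\beta\sqrt{L}\,z|\nabla\psi|.
\]
It suffices to show that
$Ez^{2}-\frac{D}{2}z^{4}\leq\frac{1}{4}(\beta l^{-3}+6l^{-1})$.

Let $g=1+\frac{1}{k}$ and $s=d^{k}$. Using $\psi\leq\min\{1,gd\}$, we have
\[
|\nabla\psi|=g(1-s)|\nabla d|,\qquad
-\psi\Delta\psi\leq g(1-s)|\Delta d|+g^{2}ks|\nabla d|^{2}.
\]
Since $g^{2}\leq1+\frac{3}{k}\leq\frac{11}{8}$, it follows from (\ref{L}) that
\[
E\leq s\,\frac{g^{2}k}{4}+(1-s)\Big(\frac{5}{4}g^{2}+\beta gz\Big)
\leq\max\Big\{\frac{D}{l},\ 2+\beta gz\Big\}.
\]
For the first entry of the maximum, since $3l^{2}\leq1$,
\[
\frac{D}{l}z^{2}-\frac{D}{2}z^{4}\leq\frac{D}{2l^{2}}=\frac{3\beta+6}{4l}
\leq\frac{\beta l^{-3}+6l^{-1}}{4}.
\]
For the second entry, Young's inequality gives
\[
2z^{2}+\beta gz^{3}\leq\Big(\frac{2}{3}+\frac{3}{4}\beta g^{4/3}\Big)lz^{4}
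+\frac{\beta l^{-3}+6l^{-1}}{4}.
\]
As $\beta g^{4/3}\leq\beta(1+\frac{3}{k})\leq\beta+\frac{3}{4}$, the
coefficient of $z^{4}$ is at most
$(\frac{3}{4}\beta+\frac{3}{2})l=\frac{D}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta>0$, and consider on $[0,T]\times B$ the function
\[
G=\phi f+ct\,\psi^{4}H-K_{1}t-\frac{c}{2}K_{2}t^{2}-\delta t.
\]
Lemma \ref{loc} and $\psi^{4}\leq\phi$ give $\cL G\leq-\delta$.

At a maximum point of $G$ with $t>0$ and $y\notin\partial B$, we would have
$G_{t}\geq0$, $\nabla G=0$ and $\Delta G\leq0$, hence $\cL G\geq0$. This holds
also if $y\in\partial B(x_{0},R)$. There $G$ is $C^{1}$, so $\nabla G=0$, and
the inner Hessian is nonpositive on a half-space of directions, hence on all
directions. So the maximum is attained where $t=0$ or $y\in\partial B$.

At such points $G\leq\max\{0,\max_{B}u_{0}^{h}/h\}=A/h$. Evaluating at $(T,x)$
and letting $\delta\to0$, we get
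\[
H(T,x)\leq\frac{A-u^{h}(T,x)}{hcT}+\frac{K_{1}}{c}+\frac{K_{2}T}{2},
\]
which is (\ref{est}).
\end{proof}

\subsubsection{The bound for the pressure variable}

\begin{proof}[Proof of Corollary \ref{press}]
By (\ref{w}), $\cL\tilde{f}=-m^{2}H$ for every $h$, including $h=0$. So
(\ref{prod}), (\ref{phi}) and Young's inequality give
\begin{align*}
\cL(\phi\tilde{f}) & =-m^{2}\phi H-a\tilde{f}\Delta\phi
-a\big(2u^{h}+(2m-h)\tilde{f}\big)\,\xi\cdot\nabla\phi\\
 & \leq-m(m-\rho)\phi H+mLM_{3}.
\end{align*}
The bound $\cL(\psi^{4}H)\leq K_{2}$ did not use $h\neq0$. Repeat the last
proof with $\tilde{f}$ in place of $f$, with $c=m(m-\rho)$ and with
$K_{1}=mLM_{3}$. This time $G\leq0$ where $t=0$ or $y\in\partial B$.
\end{proof}

\subsection{The global estimate}

\begin{proof}[Proof of Corollary \ref{glob}]
For $h\in(h_{-},h_{+})$, apply Corollary \ref{press} with $x_{0}=x$ and
$\epsilon=R$. As $R\to\infty$ we have $L\to0$, while $M_{1}$ and $M_{3}$ stay
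bounded. Then let $\rho\to0$. The endpoints $h=h_{\pm}$ follow because both
sides are continuous in $h$.
\end{proof}

The case $m=1$, $h=0$ is Hamilton's bound for such solutions.

\begin{thebibliography}{99}

\bibitem{AB} D. G. Aronson and Ph. B\'enilan, R\'egularit\'e des solutions de
l'\'equation des milieux poreux dans $\mathbb{R}^{N}$, \emph{C. R. Acad. Sci.
Paris S\'er. A-B} 288 (1979), A103--A105.

\bibitem{DS} N. David and F. Santambrogio, New Lipschitz estimates and
long-time asymptotic behavior for porous medium and fast diffusion equations,
arXiv:2308.01041.

\bibitem{Ha} R. S. Hamilton, A matrix Harnack estimate for the heat equation,
\emph{Comm. Anal. Geom.} 1 (1993), 113--126.

\bibitem{HQZ} Y. Hu, Z. Qian and Z. Zhang, Gradient estimates for porous medium
and fast diffusion equations by martingale method, \emph{Ann. Inst. H.
Poincar\'e Probab. Statist.} 53 (2017), 1793--1820; arXiv:1206.1394.

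\bibitem{HM} G. Huang and B. Ma, Hamilton's gradient estimates of porous medium
and fast diffusion equations, \emph{Geom. Dedicata} 188 (2017), 1--16.

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger
operator, \emph{Acta Math.} 156 (1986), 153--201.

\bibitem{SZ} P. Souplet and Q. S. Zhang, Sharp gradient estimate and Yau's
Liouville theorem for the heat equation on noncompact manifolds, \emph{Bull.
London Math. Soc.} 38 (2006), 1045--1053.

\bibitem{SY} J. Sun and J. Yang, Hamilton-type gradient estimates for porous
medium and fast diffusion equations on Riemannian manifolds for all exponents,
arXiv:2609.31373.

\bibitem{V} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical
Theory}, Oxford University Press, 2007.

\bibitem{Xu} X. Xu, Gradient estimates for $u_{t}=\Delta F(u)$ on manifolds and
some Liouville-type theorems, \emph{J. Differential Equations} 252 (2012),
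1403--1420.

\bibitem{Z1} X. Zhu, Hamilton's gradient estimates and Liouville theorems for
fast diffusion equations on noncompact Riemannian manifolds, \emph{Proc. Amer.
Math. Soc.} 139 (2011), 1637--1644.

\bibitem{Z2} X. Zhu, Hamilton's gradient estimates and Liouville theorems for
porous medium equations on noncompact Riemannian manifolds, \emph{J. Math.
Anal. Appl.} 402 (2013), 201--206.

\end{thebibliography}

\end{document}
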